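\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[hmargin=2.3cm,vmargin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{nosep}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\spn}{span}
\renewcommand{\phi}{\varphi}

\begin{document}

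\title[Partition functions and factor types for Toeplitz algebras]{A short computation of partition functions and factor types for Toeplitz algebras of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruce and Takeishi determined the type I KMS factor states and the partition functions of the gauge action on the Toeplitz algebra of a countable graph. For finite graphs, they also found the type of every other extremal KMS state. We give short proofs of these results from the generators and relations. The type I states are read off from one eigenvector of the density operator, and the type III$_\lambda$ parameter from one identity for an explicit sequence of isometries. No groupoid model or ergodic theory is needed. The eigenvector argument also yields their results on graph reconstruction and on $\beta$-summable orbits.
\end{abstract}

\maketitle
\setlength{\parindent}{0cm}\setlength{\parskip}{0.25cm}

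\section{Introduction}

\subsection{Context and motivation}
The equilibrium states of a C*-dynamical system are its KMS states. Each extremal KMS state generates a factor, whose type is an invariant of the system. When the type is I, the state has a finer invariant, its partition function, defined by Bruce, Laca, and Takeishi \cite{BLT}.

A basic example is the Toeplitz algebra $\T C^*(E)$ of a directed graph $E$ \cite{FR} with its gauge action $\alpha$. Its KMS states were described by an Huef, Laca, Raeburn, and Sims for finite graphs \cite{aHLRS13,aHLRS15}, following work of Enomoto, Fujii, and Watatani \cite{EFW}, and were studied by Carlsen and Larsen for infinite graphs \cite{CL}. Bruce and Takeishi \cite{BT} computed the partition functions and, for finite graphs, the types. In the following statement, $Z_v(s)=\sum_{n\geq0}|E^nv|e^{-sn}$ counts the paths ending at a vertex $v$. The states $\phi_{v,\beta}$ and $\psi_C$ are defined in Sections~\ref{sec:typeI} and~\ref{sec:typeIII}.

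\begin{maintheorem}[{\cite[Theorems~4.7, 5.16, and 5.17]{BT}}]
Let $E$ be a countable directed graph, and let $\beta>0$.
\begin{enumerate}[\upshape(i)]
\item The map $v\mapsto\phi_{v,\beta}$ is a bijection from $\{v\in E^0:Z_v(\beta)<\infty\}$ onto the set of extremal KMS$_\beta$ states of $(\T C^*(E),\alpha)$ of type I. The partition function of $\phi_{v,\beta}$ is $Z_v$.
\item If $E$ is finite, the other extremal KMS$_\beta$ states are the states $\psi_C$, where $C$ is a minimal strongly connected component of spectral radius $e^\beta$. The state $\psi_C$ is of type III$_{e^{-d\beta}}$, where $d$ is the greatest common divisor of the lengths of the cycles in $C$.
\end{enumerate}
\end{maintheorem}

The proof of (i) in \cite{BT} passes to a groupoid, represents KMS states by quasi-invariant measures, identifies the GNS algebra with the von Neumann algebra of an equivalence relation, and applies the criterion for an ergodic relation to be of type I. The list of states in (ii) is taken from \cite{aHLRS15}. Their type is obtained by reduction to the strongly connected case, which is quoted from \cite{LLNSW} and is proved there with measured equivalence relations. Our aim is to prove the whole theorem without these tools and without quoting a special case.

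\subsection{Approach}
For (i), let $\rho$ be the density operator of a type I KMS factor state. The KMS condition says that each $s_e^*$ multiplies eigenvalues of $\rho$ by $e^\beta>1$. An eigenvector for the largest eigenvalue is therefore killed by every $s_e^*$, and this determines both the representation and $\rho$. We are using the familiar highest weight argument, together with the construction behind the Wold decomposition. The link between type I KMS states and ground states appears in \cite[Corollary~2.7]{BLT}, and the ground states of $\T C^*(E)$ were found in \cite{CL}.

For (ii), we must show that every non-zero projection $q$ fixed by the modular group supports eigenoperators with prescribed eigenvalues. The closest earlier argument is Thomsen's (\cite[Theorem~3.3]{Th18}, developing \cite[Section~4.2]{Th14}), and the idea of producing eigenoperators by inserting cycles into paths is taken from there. Thomsen first approximates $q$ by a sum of cylinder projections. This uses Kaplansky's theorem, averaging over the modular group, compression to the diagonal, recurrence of the conformal measure, and rounding to a projection. He then builds a partial isometry from that sum and estimates the errors. His theorem covers infinite graphs and more general actions. In our setting all of these steps can be dropped: inserting a cycle of length $k$ after the $n$th edge of every path defines an isometry $u_n$, independent of $q$, and the KMS condition gives
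\[
\psi_C(u_nqu_n^*q)\longrightarrow e^{-\beta k}\psi_C(q).
\]
Thus $qu_nq$ is the required eigenoperator once $n$ is large. The formula for $u_n$ is modelled on the canonical shift $a\mapsto\sum_e s_eas_e^*$ of Cuntz and Krieger \cite{CK}.

\subsection{Results and organisation of the paper}
Section~\ref{sec:prelim} lists the general facts about KMS states and Connes' invariant that we use. Apart from these, the proof of the Main Theorem needs only the Perron--Frobenius theorem. Part (i) is Theorem~\ref{thm:typeI}. Part (ii) consists of Theorem~\ref{thm:typeIII} and Proposition~\ref{prop:list}.

Two further results of \cite{BT} come as by-products: the recovery of combinatorial data from $(\T C^*(E),\alpha)$ (Corollary~\ref{cor:recon}), and the description of partition functions for groupoids (Appendix~\ref{app}). Neither is used for the Main Theorem. Numbered references to \cite{BT} are to the arXiv version.

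\section{Preliminaries}\label{sec:prelim}

\subsection{KMS states and partition functions}
Let $(A,\alpha)$ be a separable C*-dynamical system and let $\beta>0$. A state $\phi$ is KMS$_\beta$ if $\phi(ab)=\phi(b\alpha_{i\beta}(a))$ for all analytic $a$ and all $b$. It suffices to check this on a dense invariant $*$-algebra of analytic elements. We use three standard facts from \cite[Section~5.3]{BR}, adjoining a unit when necessary.
\begin{enumerate}[(K1)]
\item A KMS$_\beta$ state $\phi$ is extremal if and only if $M=\pi_\phi(A)''$ is a factor.
\item The normal extension of a KMS$_\beta$ state $\phi$ to $M$ is faithful, and its modular group $\sigma$ satisfies $\sigma_t\circ\pi_\phi=\pi_\phi\circ\alpha_{-\beta t}$.
\item Suppose that $\pi$ is an irreducible representation in which $\alpha_t$ is implemented by $e^{itH}$, and that $\Tr e^{-\beta H}<\infty$. Then the \emph{Gibbs state} $\Tr(\pi(\cdot)e^{-\beta H})/\Tr e^{-\beta H}$ is KMS$_\beta$. Its GNS representation is a multiple of $\pi$, so it is extremal and of type I.
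\end{enumerate}

\begin{definition}[{\cite[Section~2]{BLT}}]
Let $\phi$ be an extremal KMS$_\beta$ state of type I. An \emph{admissible triple} $(\pi,\cH,\rho)$ for $\phi$ is an irreducible representation $\pi$ on $\cH$ together with a positive trace-class operator $\rho$ of norm one such that $\phi=\Tr(\pi(\cdot)\rho)/\Tr\rho$. Writing $\rho=e^{-\beta H}$, the \emph{partition function} of $\phi$ is $Z_\phi(s)=\Tr e^{-sH}$, for $\operatorname{Re}s>\beta$.
\end{definition}

To obtain a triple, identify $\pi_\phi(A)''$ with $\cB(\cH)$ and rescale the density of $\phi$. For any triple, the KMS condition reads $\Tr(\pi(b)\rho\pi(a))=\Tr(\pi(b)\pi(\alpha_{i\beta}(a))\rho)$. As $\pi(A)$ is $\sigma$-weakly dense in $\cB(\cH)$, it follows that
\begin{equation}\label{eq:rho}
\rho\,\pi(a)=\pi(\alpha_{i\beta}(a))\,\rho\qquad\text{for all analytic }a\in A.
\end{equation}

\subsection{Connes' invariant}
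Let $M$ be a factor and $\sigma$ the modular group of a faithful normal state. Write $\Gamma(M)=S(M)\cap(0,\infty)$, where $S(M)$ is Connes' invariant. For $0<\lambda<1$, the factor $M$ is of type III$_\lambda$ precisely when $\Gamma(M)=\lambda^{\Zz}$. By \cite[Th\'eor\`eme~3.2.1 and Corollaire~3.2.8]{Con}, $\Gamma(M)$ is a multiplicative group, and for any non-zero $\sigma$-fixed projection $p$,
\begin{equation}\label{eq:Connes}
\Gamma(M)=\bigcap\big\{\Sp(\sigma|_{qMq}) : q\text{ is a $\sigma$-fixed projection with }0\neq q\leq p\big\}.
\end{equation}
Here $\Sp$ is the Arveson spectrum, viewed in $(0,\infty)$. It contains $\lambda$ whenever some $y\neq0$ satisfies $\sigma_t(y)=\lambda^{it}y$ for all $t$. It is contained in $\{\lambda:\lambda^{iT}=1\}$ whenever $\sigma_T$ is the identity.

\subsection{Toeplitz algebras of graphs}
We keep the conventions of \cite{BT}. Let $E=(E^0,E^1,r,s)$ be a countable directed graph. A path $\mu=e_1\cdots e_n$ satisfies $r(e_i)=s(e_{i+1})$ and has length $|\mu|=n$; vertices are the paths of length zero. We write $E^n$ for the paths of length $n$ and $E^*$ for all finite paths. Notation such as $wE^n$ or $E^*v$ prescribes the source $w$ or the range $v$. A \emph{cycle} is any path of positive length whose source and range agree.

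The Toeplitz algebra $\T C^*(E)$ is universal for mutually orthogonal projections $p_v$ ($v\in E^0$) and elements $s_e$ ($e\in E^1$) such that
\[
s_e^*s_f=\delta_{e,f}\,p_{r(e)},\qquad p_{s(e)}s_e=s_e.
\]
Put $s_\mu=s_{e_1}\cdots s_{e_n}$ and $s_v=p_v$. The \emph{monomials} $s_\mu s_\nu^*$, with $r(\mu)=r(\nu)$, span a dense $*$-subalgebra. The gauge action fixes each $p_v$ and satisfies $\alpha_t(s_e)=e^{it}s_e$. We say that $a$ has \emph{degree} $n$ if $\alpha_t(a)=e^{int}a$ for all $t$. Thus $s_\mu s_\nu^*$ has degree $|\mu|-|\nu|$.

\section{Type I KMS states and C*-dynamical invariants}\label{sec:typeI}

\subsection{Vacuum vectors}
For $v\in E^0$, let $\{h_\nu\}$ be the standard basis of $\ell^2(E^*v)$. The \emph{path representation} $\pi_v$ is given by $\pi_v(s_\mu)h_\nu=h_{\mu\nu}$ if $r(\mu)=s(\nu)$, and $\pi_v(s_\mu)h_\nu=0$ otherwise. In it, $\alpha_t$ is implemented by $e^{itH_v}$, where $H_vh_\nu=|\nu|h_\nu$. Note that $\Tr e^{-sH_v}=Z_v(s)$.

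A vector $\xi$ in a representation $\pi$ of $\T C^*(E)$ is a \emph{vacuum vector} if $\pi(s_e^*)\xi=0$ for every edge $e$.

\begin{lemma}\label{lem:vacuum}
The vacuum vectors of $\pi_v$ are the multiples of $h_v$. The representations $\pi_v$ are irreducible and pairwise inequivalent, and every irreducible representation with a non-zero vacuum vector is equivalent to one of them.
\end{lemma}

\begin{proof}
The ranges of the operators $\pi_v(s_e)$ have closed span $h_v^\perp$, which gives the first claim. An operator commuting with $\pi_v$ therefore preserves $\Cz h_v$, and is scalar because $h_v$ is cyclic. The representation determines $v$, as the only vertex whose projection does not kill the vacuum vectors.

Let $\pi$ be irreducible with a vacuum vector $\xi\neq0$. By non-degeneracy, $\eta=\pi(p_v)\xi$ is non-zero for some $v$, and we may assume $\|\eta\|=1$. Since $s_e^*p_v\in\{0,s_e^*\}$, this is again a vacuum vector. If $\mu\neq\nu$ and $|\mu|\geq|\nu|$, then $s_\mu^*s_\nu$ is either $0$ or $s_\kappa^*$ with $|\kappa|\geq1$, so it kills $\eta$. Hence the unit vectors $\pi(s_\mu)\eta$, for $\mu\in E^*v$, are orthogonal. The generators and their adjoints act on them as they do on the $h_\mu$. By irreducibility they span the whole space, so $\pi\cong\pi_v$.
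\end{proof}

\subsection{Partition functions}
When $Z_v(\beta)<\infty$, define
\[
\phi_{v,\beta}(a)=\frac{\Tr(\pi_v(a)e^{-\beta H_v})}{Z_v(\beta)}=\frac1{Z_v(\beta)}\sum_{\kappa\in E^*v}e^{-\beta|\kappa|}\langle\pi_v(a)h_\kappa,h_\kappa\rangle .
\]
The second expression shows that this is the state which \cite{BT} associates with the probability measure proportional to $e^{-\beta|\kappa|}$ on $E^*v$.

\begin{theorem}\label{thm:typeI}
Let $E$ be a countable directed graph and let $\beta>0$. Then $v\mapsto\phi_{v,\beta}$ is a bijection from $\{v\in E^0:Z_v(\beta)<\infty\}$ onto the set of extremal KMS$_\beta$ states of type I, and $Z_{\phi_{v,\beta}}=Z_v$.
\end{theorem}

\begin{proof}
By (K3) and Lemma~\ref{lem:vacuum}, the $\phi_{v,\beta}$ are distinct extremal KMS$_\beta$ states of type I.

Conversely, let $\phi$ be such a state, and let $(\pi,\cH,\rho)$ be any admissible triple for it. As $\rho$ is positive, compact, and of norm one, there is a unit vector $\xi$ with $\rho\xi=\xi$. By \eqref{eq:rho},
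\[
\rho\,\pi(s_e^*)\xi=e^{\beta}\,\pi(s_e^*)\xi\qquad\text{for every edge }e.
\]
Since $e^\beta>\|\rho\|$, the vector $\xi$ is a vacuum vector. By Lemma~\ref{lem:vacuum}, we may assume that $\pi=\pi_v$ and $\xi=h_v$. Now \eqref{eq:rho} gives
\[
\rho h_\mu=\rho\,\pi_v(s_\mu)h_v=e^{-\beta|\mu|}h_\mu\qquad\text{for all }\mu\in E^*v,
\]
so $\rho=e^{-\beta H_v}$. Therefore $Z_v(\beta)=\Tr\rho<\infty$, $\phi=\phi_{v,\beta}$, and $Z_\phi=Z_v$.
\end{proof}

\subsection{Graph reconstruction}
Lemma~\ref{lem:vacuum} also gives \cite[Theorem~4.16 and Corollary~4.18]{BT}. The second assertion below was proved for finite graphs in \cite{BLRS}; see also \cite{DEG}.

\begin{corollary}\label{cor:recon}
Let $E$ and $F$ be countable directed graphs, and let $\theta\colon\T C^*(E)\to\T C^*(F)$ be a gauge-equivariant isomorphism. There is a bijection $E^0\to F^0$, $v\mapsto v'$, with $|E^nv|=|F^nv'|$ for all $v$ and $n$. If $\theta$ also maps $\overline{\spn}\{p_v:v\in E^0\}$ onto $\overline{\spn}\{p_w:w\in F^0\}$, then $E\cong F$.
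\end{corollary}

\begin{proof}
By averaging over $\alpha$, the elements of degree $n$ form the closed span of the monomials of degree $n$. So a vector is a vacuum vector exactly when it is killed by all elements of degree $-1$. By Lemma~\ref{lem:vacuum}, there are a bijection $v\mapsto v'$ and unitaries $U_v$ intertwining $\pi_v$ with $\pi_{v'}\circ\theta$, with $U_vh_v=h_{v'}$. The space $\ell^2(E^nv)$ is the closure of $\{\pi_v(a)h_v:a\text{ has degree }n\}$, so $U_v$ maps it onto $\ell^2(F^nv')$.

Under the extra hypothesis, $\theta(p_w)$ is a vertex projection, since these are the minimal projections of their closed span. It fixes the vacuum vector of $\pi_{w'}$, so it equals $p_{w'}$. Hence $U_v$ maps $\ell^2(wE^1v)$ onto $\ell^2(w'F^1v')$ for all $v$ and $w$.
\end{proof}

\section{Type III KMS states for finite graphs}\label{sec:typeIII}

In this section $E$ is finite. For $S\subseteq E^0$, let $E_S$ be the subgraph induced on $S$, let $A_S$ be its adjacency matrix, and let $\spr(A_S)$ be the spectral radius. We write $A_E$ for the full adjacency matrix. A \emph{component} means a strongly connected component. For a component $C$, the Perron--Frobenius theorem \cite[Theorem~1.5]{Sen} says that $\spr(A_C)$ is an algebraically simple eigenvalue of $A_C$ with a strictly positive left eigenvector. Following \cite{BT}, we call $C$ \emph{minimal} if $\spr(A_{C'})<\spr(A_C)$ for every other component $C'$ from which there is a path to $C$.

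\subsection{KMS states at critical inverse temperatures}
A state $\phi$ on $\T C^*(E)$ is KMS$_\beta$ if and only if
\begin{equation}\label{eq:KMS}
\phi(ab)=e^{-\beta n}\phi(ba)\qquad\text{for all $n\in\Zz$, all $a$ of degree $n$, and all $b$.}
\end{equation}
For $\beta>0$, taking $b=1$ shows that $\phi$ vanishes in non-zero degrees. It follows that $\phi(s_\mu s_\nu^*)=\delta_{\mu,\nu}e^{-\beta|\mu|}\phi(p_{r(\mu)})$. Thus $\phi$ is determined by the probability vector $x=(\phi(p_w))_{w\in E^0}$. Moreover, the \emph{gap projections}
\[
g_w=p_w-\sum_{e\in wE^1}s_es_e^*
\]
satisfy $\phi(g_w)=x_w-e^{-\beta}(A_Ex)_w$. We construct $\psi_C$ by the usual limiting procedure (cf.\ \cite{aHLRS13}, \cite[Lemma~5.7]{BT}, and \cite{Tak}).

\begin{lemma}\label{lem:psi}
Let $C$ be a minimal component, let $v\in C$, and let $S=s(E^*v)$. The abscissa of convergence of $Z_v$ is $\beta_C:=\log\spr(A_C)$. If $\beta_C>0$, there is exactly one KMS$_{\beta_C}$ state $\psi_C$ that vanishes on every $g_w$ and on every $p_w$ with $w\notin S$. This state is extremal.
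\end{lemma}

\begin{proof}
The matrix $A_S$ is block triangular, and its diagonal blocks are the matrices of the components in $S$. By minimality, $\spr(A_C)$ is both the spectral radius and a simple eigenvalue of $A_S$. Let $y$ be a positive left eigenvector of $A_C$ for this eigenvalue, with entries at most $1$. Then
\[
y_v\spr(A_C)^n=\sum_{w\in C}y_wA_C^n(w,v)\leq|E^nv|=\sum_{w\in S}A_S^n(w,v),
\]
so $Z_v(t)<\infty$ exactly when $t>\beta_C$.

Suppose $\beta_C>0$. By \eqref{eq:KMS}, a weak* cluster point of $\phi_{v,t}$ as $t\downarrow\beta_C$ is a KMS$_{\beta_C}$ state. It vanishes on the required projections, because $\phi_{v,t}(p_w)=0$ for $w\notin S$ and $\phi_{v,t}(g_w)=\delta_{v,w}/Z_v(t)\to0$. For any such state, $x$ is a probability vector supported in $S$ with $A_Sx=e^{\beta_C}x$. This gives uniqueness. Vanishing on a set of projections defines a face of the KMS$_{\beta_C}$ states, so $\psi_C$ is extremal.
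\end{proof}

\begin{remark}
By (K2), the $g_w$ vanish in the GNS representation of $\psi_C$. So $\psi_C$ descends to the graph algebra $C^*(E)$ and generates the same factor there. The state of \cite[Proposition~5.14]{BT} vanishes on $p_w$ for $w\notin S$. It is also supported on infinite paths, so it vanishes on each $g_w$. It is therefore our $\psi_C$.
\end{remark}

\subsection{Factor types}
Fix a minimal component $C$ with $\beta:=\beta_C>0$, and a vertex $v\in C$. Write $\psi$ for $\psi_C$ and for its normal extension to the factor $M=\pi_\psi(\T C^*(E))''$, and omit $\pi_\psi$ from the notation. By normality, \eqref{eq:KMS} holds for all $b\in M$. The modular automorphism $\sigma_t$ multiplies elements of degree $n$ by $e^{-i\beta nt}$.

An edge $e$ that leaves $C$ ends outside $S=s(E^*v)$. Since $\psi$ is faithful, $s_e=s_ep_{r(e)}=0$ in $M$ for such an edge, and every $g_w$ is $0$ in $M$. Hence
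\begin{equation}\label{eq:CK}
p_w=\sum_{e\in wE_C^1}s_es_e^*\qquad\text{for all }w\in C,
\end{equation}
and the corner $p_vMp_v$ is the strong closure of
\[
B=\spn\{s_\mu s_\nu^*:\mu,\nu\in vE_C^*,\ r(\mu)=r(\nu)\}.
\]

\begin{lemma}\label{lem:insert}
If a cycle of length $k$ in $E_C$ visits every vertex of $C$, then $e^{-\beta k}\in\Gamma(M)$.
\end{lemma}

\begin{proof}
Rotating the cycle gives a cycle $\gamma(w)$ of length $k$ based at each $w\in C$. Define elements of $B$ of degree $k$ by
\[
u_n=\sum_{\mu\in vE_C^n}s_\mu\,s_{\gamma(r(\mu))}\,s_\mu^*.
\]
If $\mu,\nu\in vE_C^n$ both end at $w$, then
\[
u_n^*\,s_\mu s_\nu^*\,u_n=s_\mu\,s_{\gamma(w)}^*s_{\gamma(w)}\,s_\nu^*=s_\mu s_\nu^*.
\]
By \eqref{eq:CK}, each monomial $a=s_\mu s_\nu^*$ in $B$ with $|\mu|=|\nu|\leq n$ is a sum of monomials of this kind, so $u_n^*au_n=a$. In particular, $u_n^*u_n=p_v$.

Let $q\leq p_v$ be a non-zero $\sigma$-fixed projection. We claim that every monomial $a=s_\mu s_\nu^*$ in $B$ satisfies
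\begin{equation}\label{eq:key}
\psi(u_nqu_n^*\,a)=e^{-\beta k}\psi(qa)\qquad\text{for all }n\geq|\mu|.
\end{equation}
If $|\mu|=|\nu|$, then by \eqref{eq:KMS} the left side is $e^{-\beta k}\psi(qu_n^*au_n)=e^{-\beta k}\psi(qa)$. If $|\mu|\neq|\nu|$, both sides are zero, because $\psi$, $q$, and $u_nqu_n^*$ are $\sigma$-invariant while $a$ has non-zero degree.

Thus the functionals $a\mapsto\psi\big((u_nqu_n^*-e^{-\beta k}q)a\big)$ tend to zero pointwise on $B$. They are all bounded by $2\psi(a^*a)^{1/2}$, so they tend to zero on the strong closure of $B$ too. Taking $a=q$ gives
\[
\psi(u_nqu_n^*q)\longrightarrow e^{-\beta k}\psi(q)>0.
\]
Hence $y=qu_nq$ is non-zero for large $n$. As $\sigma_t(y)=(e^{-\beta k})^{it}y$, we have $e^{-\beta k}\in\Sp(\sigma|_{qMq})$. Now apply \eqref{eq:Connes} with $p=p_v$.
\end{proof}

\begin{theorem}\label{thm:typeIII}
Let $C$ be a minimal component of a finite graph $E$ with $\beta_C>0$, and let $d$ be the greatest common divisor of the lengths of the cycles in $E_C$. Then $\psi_C$ is of type III$_\lambda$, where $\lambda=e^{-d\beta_C}$.
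\end{theorem}

\begin{proof}
Choose a cycle visiting every vertex of $C$, of length $k$ say. Any cycle of length $l$ in $E_C$ can be spliced into it. By Lemma~\ref{lem:insert}, the group $\Gamma(M)$ contains $e^{-\beta k}$ and $e^{-\beta(k+l)}$, hence $e^{-\beta l}$. Therefore $\lambda^\Zz\subseteq\Gamma(M)$.

For the reverse inclusion we argue as in \cite[Lemma~3.1]{Th18}. If $\mu,\nu\in vE_C^*$ have the same range, appending a path back to $v$ shows that $d$ divides $|\mu|-|\nu|$. So $\sigma_{2\pi/(\beta d)}$ is the identity on $B$, and hence on $p_vMp_v$. By \eqref{eq:Connes}, $\Gamma(M)\subseteq\lambda^\Zz$.
\end{proof}

It remains to see that there are no other extremal states. This is due to \cite[Theorem~5.3]{aHLRS15}; we include a proof for completeness. Its first step follows \cite[Proposition~3.2]{LLNSW}.

\begin{proposition}\label{prop:list}
Let $\beta>0$, and let $\phi$ be an extremal KMS$_\beta$ state that is not of type I. Then $\phi=\psi_C$ for a minimal component $C$ with $\beta_C=\beta$.
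\end{proposition}

\begin{proof}
We work in the factor $N=\pi_\phi(\T C^*(E))''$. Since $g_ws_e=0$ for every edge $e$, we have $g_wNg_w=\Cz g_w$. As $N$ has no minimal projection, each $g_w$ is zero in $N$. So $x=(\phi(p_w))_w$ satisfies $A_Ex=e^\beta x$. In particular, the support $S$ of $x$ contains every vertex having a path into $S$.

Choose a component $C\subseteq S$ with no path to $S\setminus C$, and let $v\in C$. For $w\in S$ we have $p_wNp_v\neq0$, so some monomial $s_\mu s_\nu^*$ with $s(\mu)=w$ and $s(\nu)=v$ is non-zero in $N$. Then $r(\mu)=r(\nu)$ lies in $S$, and hence in $C$. This shows that $S=s(E^*v)$.

Each component $D\subseteq S$ satisfies $A_D(x|_D)\leq e^\beta x|_D$. Equality holds exactly when no edge leads from $D$ to $S\setminus D$, that is, when $D=C$. Pairing with a positive left Perron--Frobenius vector of $A_D$ gives $\spr(A_D)\leq e^\beta$, with equality exactly when $D=C$. Thus $C$ is minimal, $\beta_C=\beta$, and $\phi=\psi_C$ by Lemma~\ref{lem:psi}.
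\end{proof}

This completes the proof of the Main Theorem.

\appendix
\section{Partition functions for groupoid C*-algebras}\label{app}

The argument of Theorem~\ref{thm:typeI} also proves the groupoid result from which \cite{BT} deduces it. Let $\G$ be a second-countable locally compact Hausdorff \'etale groupoid. Let $c\colon\G\to\Rz$ be a continuous cocycle such that $c^{-1}(0)$ is principal, and define $\alpha_t(f)=e^{itc}f$ for $f\in C_c(\G)$. For a unit $x$, put $\G_x=s^{-1}(x)$. The regular representation $\lambda_x$ of $C^*(\G)$ on $\ell^2(\G_x)$ is the GNS representation of $f\mapsto f(x)$. Its cyclic vector $h_x$ satisfies $\lambda_x(f)h_x=f|_{\G_x}$, and multiplication by $e^{itc}$ implements $\alpha_t$.

Fix $\beta>0$. The orbit $O=r(\G_x)$ is \emph{$\beta$-summable} if $\sum_{\gamma\in\G_x}e^{-\beta c(\gamma)}<\infty$. In that case $c$ is bounded below on the isotropy group at $x$, so it vanishes there, and this group is trivial. Hence $r\colon\G_x\to O$ is bijective, and the definition agrees with that in \cite[Section~2.3]{BT}. After moving $x$ within $O$, we may assume that $\min_{\G_x}c=0$. Put
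\[
Z_O(s)=\sum_{\gamma\in\G_x}e^{-sc(\gamma)},\qquad
\phi_O(f)=\frac1{Z_O(\beta)}\sum_{\gamma\in\G_x}e^{-\beta c(\gamma)}f(r(\gamma)).
\]

\begin{theorem}[{\cite[Proposition~3.2 and Theorem~3.7]{BT}}]
The map $O\mapsto\phi_O$ is a bijection from the $\beta$-summable orbits onto the extremal KMS$_\beta$ states of $(C^*(\G),\alpha)$ of type I, and $Z_{\phi_O}=Z_O$.
\end{theorem}

\begin{proof}
Let $O=r(\G_x)$ be $\beta$-summable. Since $r$ is injective on $\G_x$, an operator commuting with $\lambda_x(C_0(\G^{(0)}))$ preserves $\Cz h_x$. As $h_x$ is cyclic, $\lambda_x$ is irreducible. Its Gibbs state is $\phi_O$, which is therefore extremal and of type I by (K3). The orbit $O$ is recovered as the set of atoms of the measure that $\phi_O$ induces on $\G^{(0)}$.

Conversely, let $(\pi,\cH,\rho)$ be an admissible triple for an extremal KMS$_\beta$ state $\phi$ of type I. By \eqref{eq:rho}, $\rho\pi(f)=\pi(e^{-\beta c}f)\rho$ for $f\in C_c(\G)$. So $\pi(C_0(\G^{(0)}))$ acts non-degenerately on the non-zero finite-dimensional space $\ker(\rho-1)$. Hence there are a unit vector $\xi$ and a unit $x$ with $\rho\xi=\xi$ and $\pi(g)\xi=g(x)\xi$ for all $g\in C_0(\G^{(0)})$.

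We claim that $\langle\pi(f)\xi,\xi\rangle=f(x)$ for $f\in C_c(\G)$. By linearity, we may assume that $f$ is supported in an open bisection. Then
\[
\|\pi(f)\xi\|^2=(f^**f)(x)=\sum_{\gamma\in\G_x}|f(\gamma)|^2.
\]
This proves the claim if $f$ vanishes on $\G_x$. Otherwise, let $\gamma$ be the unique point of $\G_x$ with $f(\gamma)\neq0$. For any continuous function $b$ on $\G$, the same formula applied to the pointwise product $(b-b(\gamma))f$ gives $\pi(bf)\xi=b(\gamma)\pi(f)\xi$. If $\gamma=x$, take $b=1_{\G^{(0)}}$ to get $\pi(f)\xi=f(x)\xi$. If $\gamma\neq x$, take $b=e^{-\beta c}$ and $b=g\circ r$. We find that $\pi(f)\xi$ is an eigenvector of $\rho$ and of each $\pi(g)$, with eigenvalues $e^{-\beta c(\gamma)}$ and $g(r(\gamma))$. By principality, $c(\gamma)\neq0$ or $r(\gamma)\neq x$. In either case $\langle\pi(f)\xi,\xi\rangle=0=f(x)$.

By the claim, we may assume that $\pi=\lambda_x$ and $\xi=h_x$. The identity $\rho\lambda_x(f)h_x=\lambda_x(e^{-\beta c}f)h_x$ says that $\rho$ is multiplication by $e^{-\beta c}$. As $\rho$ has finite trace and norm one, $O=r(\G_x)$ is $\beta$-summable and $\min_{\G_x}c=0$. Therefore $\phi=\phi_O$ and $Z_\phi=Z_O$.
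\end{proof}

\end{document}
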